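# A short proof of the limit theorems for elephant random walks on coverings of dipole graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naganuma and Yura proved laws of large numbers, variance asymptotics, central limit theorems and a nondegenerate superdiffusive limit for elephant random walks on bipartite lattices such as the hexagonal lattice. We derive all their main results, under the same hypotheses, from one recursion with a scalar coefficient. The proof needs no urn theory, matrix products, moment recursions or Gamma functions. The same recursion also gives Gaussian fluctuations around the superdiffusive limit, and the phase transition in the partially overlapping case that they left open.

## 1. The theorem

Let $V\subset\mathbb R^d$ have $m\ge2$ elements, with $V\cap(-V)=\emptyset$, and let $p,q\in[0,1]$. The *admissible* steps are the elements of $V$ at odd times and those of $-V$ at even times.

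The first step $X_1$ is uniform on $V$. At time $n+1$ the walker recalls $X_k$, where $k$ is uniform on $\{1,\dots,n\}$ and independent of the past.

- If $X_k$ is admissible, it takes the step $X_k$ with probability $p$.
- If $X_k$ is not admissible, it takes the step $-X_k$ with probability $q$.

In either case, with the remaining probability it chooses uniformly among the other $m-1$ admissible steps. This is the model of [NY, §2.2], with $V_{\mathfrak o}=V$ and $V_{\mathfrak e}=-V$.

Let $S_n=X_1+\dots+X_n$ and $Y_n(v)=\#\{k\le n:X_k=v\}$. Put
$$
\alpha=\frac{mp-1}{m-1},\qquad \beta=\frac{mq-1}{m-1},\qquad \gamma=\frac{\alpha+\beta}2,\qquad \delta=\frac{\alpha-\beta}2 .
$$
Let $\bar v$ and $\Sigma$ be the mean and covariance matrix of the uniform law on $V$, and let $\sigma^2=\operatorname{tr}\Sigma>0$. Finally, set
$$
a_n(\theta)=\begin{cases}\sqrt{n/|1-2\theta|},&\theta\ne1/2,\\ \sqrt{n\log n},&\theta=1/2.\end{cases}
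$$

**Theorem 1.**

**(i)** For all $p,q$, all $n\ge1$ and all $v\in V$,
$$
\mathbb EY_n(v)=\frac{\lceil n/2\rceil}m,\quad \mathbb EY_n(-v)=\frac{\lfloor n/2\rfloor}m,\quad \mathbb ES_n=\bar v\,\mathbf 1_{\{n\text{ odd}\}},\quad \mathbb E|X_n-\mathbb EX_n|^2=\sigma^2 .
$$

In the remaining parts, assume $\gamma<1$ and $\delta<1$.

**(ii)** Almost surely, $Y_n(\pm v)/n\to1/(2m)$ for all $v\in V$, and $S_n/n\to0$.

**(iii)** If $\delta\le1/2$, then
$$
S_n/a_n(\delta)\Rightarrow\mathcal N(0,\Sigma),\qquad \mathbb E|S_n-\mathbb ES_n|^2\sim\sigma^2a_n(\delta)^2 .
$$
For every $\eta>0$, almost surely, $|S_n|=o\big(\sqrt{n\log n\,(\log\log n)^{1+\eta}}\big)$.

**(iv)** If $\delta>1/2$, then $S_n/n^\delta$ converges almost surely and in $L^2$ to a random vector $L$, and
$$
\mathbb EL=0,\qquad n^{-2\delta}\,\mathbb E|S_n-\mathbb ES_n|^2\to\mathbb E|L|^2>0 .
$$
Moreover, $(S_n-n^\delta L)/a_n(\delta)\Rightarrow\mathcal N(0,\Sigma)$.

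Since $\gamma+\delta\le1$, the condition $\gamma<1$ is automatic when $\delta\ge1/2$. Theorem 1 therefore contains all eight main theorems of [NY], namely Theorems 2.10–2.12 and 2.14–2.18, including the endpoints $\gamma=-1$ and $\delta=-1$.

It adds two things. The last assertion of (iv) is new, and for $\delta<1/2$ the almost sure bound improves on their $o\big(\sqrt{n(\log n)^{1+\eta}}\big)$.

### Previous work

The elephant random walk is due to Schütz and Trimper [ST]. The martingale approach to it was developed in [CGS], [B] and [BL]. Kubota and Takei [KT] proved the superdiffusive Gaussian fluctuations on $\mathbb Z$. Shibata [S] treated a different model on periodic lattices, in which the odd and even steps form independent sequences.

For the present model, the only earlier proof I know is that of Naganuma and Yura. It has three separate parts.

1. The law of large numbers for $Y_n$ comes from a $2m$-colour periodic urn, in the spirit of [YCB]. This uses diagonalization, estimates for products of noncommuting matrices, a variance bound and a subsequence argument [NY, §3].
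2. The variance asymptotics come from three coupled second-moment recursions and a bootstrap. A further comparison argument gives $\mathbb E|L|^2>0$ [NY, §5].
3. The remaining limit theorems come from a martingale with Gamma-function weights, using parts 1 and 2 as input [NY, §6].

### What is new in the proof

We dispense with parts 1 and 2 and shorten part 3, by means of three observations.

- After reversing every second step, the plain sum and the alternating sum of any centred function of the steps satisfy the same equation, with $\gamma$ and $\delta$ exchanged. So the counts and the position can be treated by one lemma.
- A bounded correction decouples the two sums pathwise, up to an error $O(1/n)$ per step. This needs only boundedness of the steps, so there is nothing to bootstrap. The same error term lets us use exact powers as weights.
- Orthogonality of martingale differences then gives both the variance asymptotics and the nondegeneracy of $L$.

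Correctors are a standard device in stochastic approximation [BMP]. Cancellation of an alternating drift, by pairing consecutive terms, appears in [NY, Lemma 6.3] and, for a related walk, in [MT]. The point here is that this cancellation also makes the urn analysis and the moment analysis unnecessary.

No result of these papers is used. The outside tools are the $L^2$ martingale convergence theorem, Lévy's continuity theorem and Kronecker's lemma. The last says that if $\sum x_k$ converges and $c_k>0$ eventually increases to infinity, then $c_n^{-1}\sum_{k\le n}c_kx_k\to0$.

## 2. One recursion

All constants in $O(\cdot)$ are deterministic. Let $(Z_n)$ be an $\mathbb R^d$-valued process adapted to a filtration $(\mathcal F_n)$. Say that $Z$ **has exponent** $\theta\in\mathbb R$ if there is an adapted process $Q$ such that $Z_0=Q_0=0$, both $Z$ and $Q$ have increments $O(1)$, and
$$
\mathbb E[Z_{n+1}-Z_n\mid\mathcal F_n]=\frac{\theta Z_n+(-1)^nQ_n}{n}\qquad(n\ge1).\tag{1}
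$$
The *noise* of $Z$ is the sequence of bounded martingale differences $\varepsilon_k=Z_k-\mathbb E[Z_k\mid\mathcal F_{k-1}]$.

**Lemma 2.** If $Z$ has exponent $\theta$, there are random vectors $r_k=O(1/k)$ such that
$$
Z_n=\sum_{k=1}^n\Big(\frac nk\Big)^{\theta}(\varepsilon_k+r_k)+O(1).\tag{2}
$$

*Proof.* Put $h_n=Q_n/n$. Then $h_n=O(1)$ and
$$
h_{n+1}-h_n=\frac{Q_{n+1}-Q_n-h_n}{n+1}=O(1/n).
$$
Let $\tilde Z_n=Z_n+\frac12(-1)^nh_n$. By (1),
$$
\tilde Z_{n+1}-\tilde Z_n=\frac\theta nZ_n+\varepsilon_{n+1}+\frac{(-1)^n}2(h_n-h_{n+1})=\frac\theta n\tilde Z_n+\varepsilon_{n+1}+O(1/n).
$$
Since $\tilde Z_n=O(n)$ and $1+\theta/n=(1+1/n)^\theta+O(n^{-2})$, this reads
$$
\tilde Z_{n+1}=\Big(\frac{n+1}n\Big)^\theta\tilde Z_n+\varepsilon_{n+1}+r_{n+1},\qquad r_{n+1}=O(1/n).
$$
Set $r_1=\tilde Z_1-\varepsilon_1$ and iterate. ∎

The next lemma is an easy case of the classical martingale central limit theorem. We include the proof for completeness.

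**Lemma 3.** Let $\varepsilon_k=O(1)$ be martingale differences such that $\Lambda_k=\mathbb E[\varepsilon_k\varepsilon_k^\top\mid\mathcal F_{k-1}]$ converges almost surely to a deterministic matrix $\Lambda$. Let $t_{nk}$ be deterministic vectors with $\sum_k|t_{nk}|^2=O(1)$ and $\sup_k|t_{nk}|\to0$. Then
$$
\mathbb E\exp\Big(i\sum_kt_{nk}\cdot\varepsilon_k\Big)-\exp\Big(-\frac12\sum_kt_{nk}^\top\Lambda t_{nk}\Big)\to0 .
$$

*Proof.* By bounded convergence, $\rho_k=\mathbb E\|\Lambda_k-\Lambda\|\to0$. For fixed $n$, put
$$
\varphi_k=\mathbb E\exp\Big(i\sum_{j\le k}t_{nj}\cdot\varepsilon_j\Big),\qquad g_k=\exp\big(-\tfrac12t_{nk}^\top\Lambda t_{nk}\big).
$$
Taylor's formula gives $\mathbb E[e^{it_{nk}\cdot\varepsilon_k}\mid\mathcal F_{k-1}]=1-\frac12t_{nk}^\top\Lambda_kt_{nk}+O(|t_{nk}|^3)$. Hence
$$
|\varphi_k-g_k\varphi_{k-1}|\le C|t_{nk}|^2(\rho_k+|t_{nk}|).
$$
Since $0<g_k\le1$, telescoping bounds the difference in the statement by $C\sum_k|t_{nk}|^2(\rho_k+|t_{nk}|)$, which tends to $0$. ∎

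**Proposition 4.** Let $Z$ have exponent $\theta$.

**(a)** If $\theta<1$, then $Z_n/n\to0$ almost surely. If $\theta\le1/2$, then for every $\eta>0$, almost surely, $|Z_n|=o\big(\sqrt{n\log n\,(\log\log n)^{1+\eta}}\big)$.

**(b)** If $\theta>1/2$, then $Z_n/n^\theta$ converges almost surely and in $L^2$ to a limit $L$.

**(c)** Suppose that $\operatorname{Cov}(Z_{n+1}-Z_n\mid\mathcal F_n)$ converges almost surely to a deterministic matrix $\Lambda$. Put $L=0$ if $\theta\le1/2$, and let $W_n=(Z_n-n^\theta L)/a_n(\theta)$. Then
$$
W_n\Rightarrow\mathcal N(0,\Lambda),\qquad \mathbb E|W_n|^2\to\operatorname{tr}\Lambda .
$$
If $\theta>1/2$ and $\Lambda\ne0$, then $L$ is not almost surely constant.

*Proof.* Let $b_k>0$ be deterministic with $\sum b_k^{-2}<\infty$. Then
$$
\sum_k\frac{\varepsilon_k+r_k}{b_k}\quad\text{converges almost surely and in }L^2.\tag{3}
$$
Indeed, the $\varepsilon$-part is an $L^2$-bounded martingale, and the $r$-part is dominated by $C\sum 1/(kb_k)<\infty$.

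(a) If moreover $b_k/k^\theta$ eventually increases to infinity, then (2), (3) and Kronecker's lemma give $Z_n/b_n\to0$ almost surely. Take $b_k=k$ for the first claim. For the second, take $b_k=\sqrt{k\log k\,(\log\log k)^{1+\eta}}$ for $k\ge3$.

(b) Take $b_k=k^\theta$ in (3) and use (2). The limit is $L=\sum_{k\ge1}k^{-\theta}(\varepsilon_k+r_k)$.

(c) Define the weights
$$
w_{nk}=\frac{(n/k)^\theta}{a_n(\theta)}\times\begin{cases}\mathbf 1_{\{k\le n\}},&\theta\le1/2,\\ -\mathbf 1_{\{k>n\}},&\theta>1/2.\end{cases}
$$
By (2) and the series for $L$, in every regime
$$
W_n=\sum_kw_{nk}(\varepsilon_k+r_k)+O(1/a_n(\theta)).
$$
Comparison with an integral gives $\sum_kw_{nk}^2\to1$. Also $\sup_k|w_{nk}|\to0$: the supremum equals $n^\theta/a_n(\theta)$ if $0<\theta\le1/2$, and is at most $1/a_n(\theta)$ otherwise. For every $N$, the Cauchy–Schwarz inequality gives
$$
\sum_k\frac{|w_{nk}|}k\le N\sup_k|w_{nk}|+CN^{-1/2},
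$$
so the left side tends to $0$. Therefore
$$
W_n=M_n+o(1),\qquad M_n=\sum_kw_{nk}\varepsilon_k,\tag{4}
$$
where the error is bounded by a deterministic sequence tending to $0$.

Lemma 3 with $t_{nk}=w_{nk}t$ shows that $M_n\Rightarrow\mathcal N(0,\Lambda)$. By orthogonality,
$$
\mathbb E|M_n|^2=\sum_kw_{nk}^2\,\mathbb E|\varepsilon_k|^2\to\operatorname{tr}\Lambda .
$$
By (4), both conclusions pass to $W_n$.

Finally, suppose $\theta>1/2$ and $L$ is constant. Then $W_n$ is $\mathcal F_n$-measurable, while $M_n$ involves only the $\varepsilon_k$ with $k>n$. Hence $\mathbb E[M_n\cdot W_n]=0$. But (4) gives $\mathbb E[M_n\cdot W_n]\to\operatorname{tr}\Lambda$, so $\Lambda=0$. ∎

## 3. Proof of Theorem 1

Let $\mathcal F_n=\sigma(X_1,\dots,X_n)$ and $\xi_n=(-1)^{n-1}X_n\in V$. For a scalar or vector function $f$ on $V$, put
$$
A_n(f)=\sum_{k=1}^nf(\xi_k),\qquad B_n(f)=\sum_{k=1}^n(-1)^{k-1}f(\xi_k).
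$$

The recalled step $X_k$ is admissible at time $n+1$ exactly when $n+1-k$ is even. So the walker sets $\xi_{n+1}=\xi_k$ with probability $p$ if $n+1-k$ is even, and with probability $q$ if it is odd. Equivalently, given $\mathcal F_n$ and the recalled time $k$, the probability that $\xi_{n+1}=v$ is
$$
\lambda\mathbf 1_{\{v=\xi_k\}}+\frac{1-\lambda}m,\qquad\text{where }\lambda=\gamma+(-1)^{n+1-k}\delta .
$$
Averaging over $k$, we obtain, whenever $\sum_{v\in V}f(v)=0$,
$$
\mathbb E[f(\xi_{n+1})\mid\mathcal F_n]=\frac{\gamma A_n(f)+(-1)^n\delta B_n(f)}n.\tag{5}
$$
This says that **$A(f)$ has exponent $\gamma$**, with $Q=\delta B(f)$. Multiplied by $(-1)^n$, it says that **$B(f)$ has exponent $\delta$**, with $Q=\gamma A(f)$.

We use the centred functions $f_v=\mathbf 1_{\{v\}}-1/m$ and $g(v)=v-\bar v$.

*Proof of (i).* We have $\mathbb Ef_v(\xi_1)=0$, so (5) and induction give $\mathbb Ef_v(\xi_n)=0$ for all $n$. Thus every $\xi_n$ is uniform on $V$, which gives (i). In particular,
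$$
S_n-\mathbb ES_n=B_n(g).
$$

*Proof of (ii).* By Proposition 4(a), $A_n(f)/n$ and $B_n(f)/n$ tend to $0$ almost surely for every centred $f$. Taking $f=g$ gives $S_n/n\to0$. The claim for the counts follows from (i) and
$$
Y_n(\pm v)-\mathbb EY_n(\pm v)=\tfrac12\big(A_n(f_v)\pm B_n(f_v)\big).
$$

*Proof of (iii) and (iv).* We have just seen that the right side of (5) tends to $0$ almost surely. Taking $f=f_v$ shows that the conditional law of $\xi_{n+1}$ given $\mathcal F_n$ converges to the uniform law. The conditional covariances of the increments of $B(g)$ therefore converge to $\Sigma\neq0$.

Apply Proposition 4 to the centred process $Z_n=B_n(g)=S_n-\mathbb ES_n$, with $\theta=\delta$ and $\Lambda=\Sigma$. Since $\mathbb ES_n$ is bounded, this gives (iii) and (iv). In (iv), the two moment formulas follow from $L^2$ convergence, and $\mathbb E|L|^2>0$ because $L$ is not constant. ∎

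*Remark.* The constant $C_{\alpha,\beta}=\mathbb E|L|^2$ of [NY] is $\sigma^2$ times a function of $(\alpha,\beta)$ alone. To see this, let $c_{jk}=\mathbb E[g(\xi_j)\cdot g(\xi_k)]/\sigma^2$. Then $c_{kk}=1$, and (5) gives
$$
c_{k,n+1}=c_{n+1,k}=\frac1n\sum_{j\le n}\big(\gamma+(-1)^{n+1-j}\delta\big)c_{jk}\qquad(k\le n).
$$
These relations determine all the $c_{jk}$ from $\gamma$ and $\delta$.

## 4. A by-product: partially overlapping step sets

This section is not needed for Theorem 1. Suppose now that
$$
K=V\cap(-V)\quad\text{and}\quad D=V\setminus K
$$
are both nonempty, as on the brick-wall lattice. The rule of Section 1 then defines the walk of [NY, §7], whose asymptotic behaviour is left open there. We treat all $p<1$ and all $q$. In this range $\alpha,\gamma,\delta<1$.

Let $\pi$ be the probability on $V$ with weights proportional to $1/(1-\alpha)$ on $K$ and to $1/(1-\gamma)$ on $D$. Let $u$ be the average of the vectors in $D$. Split $v=g_1(v)+g_2(v)+g_3(v)$ and assign exponents as follows:
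$$
\begin{aligned}
g_1(v)&=v\,\mathbf 1_K(v), & \theta_1&=\alpha,\\
g_2(v)&=(v-u)\,\mathbf 1_D(v), & \theta_2&=\delta,\\
g_3(v)&=u\,\mathbf 1_D(v), & \theta_3&=\delta|K|/m.
\end{aligned}
$$
Discard any index $j$ with $g_j\equiv0$. Each remaining $g_j$ vanishes somewhere and so is nonconstant. Its covariance matrix $\Sigma_j$ under $\pi$ is therefore nonzero. Put $\theta=\max_j\theta_j$.

**Theorem 5.** Let $p<1$. Then $S_n/n\to0$ almost surely, and:

- If $\theta<1/2$, then $S_n/\sqrt n\Rightarrow\mathcal N\big(0,\sum_j\Sigma_j/(1-2\theta_j)\big)$.
- If $\theta=1/2$, then $S_n/\sqrt{n\log n}\Rightarrow\mathcal N\big(0,\sum_{j:\theta_j=1/2}\Sigma_j\big)$.
- If $\theta>1/2$, then $S_n/n^\theta$ converges almost surely and in $L^2$ to a nonconstant limit.

In each case, the mean square of the normalized walk converges to that of the limit.

*Proof.* The transition rule for $\xi$ changes in one case only. If $n+1-k$ is odd and $\xi_k\in K$, then $X_k$ is admissible, so $\xi_{n+1}=-\xi_k$ with probability $p$. Write $\bar f$ for the uniform average of $f$. The transition operators for even and odd $n+1-k$ are
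$$
P_0f=\alpha f+(1-\alpha)\bar f,\qquad
P_1f(v)=\begin{cases}\alpha f(-v)+(1-\alpha)\bar f,&v\in K,\\ \beta f(v)+(1-\beta)\bar f,&v\in D.\end{cases}
$$
With $G=(P_0+P_1)/2$ and $H=(P_0-P_1)/2$, identity (5) becomes, for every $f$,
$$
\mathbb E[f(\xi_{n+1})\mid\mathcal F_n]=\frac{A_n(Gf)+(-1)^nB_n(Hf)}n.\tag{6}
$$
Thus $A(f)$ has exponent $\lambda$ if $Gf=\lambda f$, and $B(f)$ has exponent $\lambda$ if $Hf=\lambda f$.

The stochastic matrix $G$ is irreducible because $p<1$. Its entries are
$$
G(v,w)=\begin{cases}\frac\alpha2\big(\mathbf 1_{\{w=v\}}+\mathbf 1_{\{w=-v\}}\big)+\frac{1-\alpha}m,&v\in K,\\[2pt] \gamma\mathbf 1_{\{w=v\}}+\frac{1-\gamma}m,&v\in D,\end{cases}
$$
so it is reversible with respect to $\pi$. The functions of $\pi$-mean zero are therefore spanned by eigenfunctions with real eigenvalues less than $1$. Proposition 4(a) gives $A_n(f)/n\to\pi(f)$ almost surely for every $f$.

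Next, $Hf(v)=\frac\alpha2(f(v)-f(-v))$ on $K$, and $Hf=\delta(f-\bar f)$ on $D$. So $H$ has the following eigenfunctions.

| Eigenfunctions | Eigenvalue |
|---|---|
| odd functions supported on $K$ | $\theta_1$ |
| zero-sum functions supported on $D$ | $\theta_2$ |
| $\mathbf 1_D$ | $\theta_3$ |
| constants, and even zero-sum functions supported on $K$ | $0$ |

They span all functions on $V$, and all the eigenvalues are less than $1$. Hence $B_n(f)/n\to0$ almost surely for every $f$. In particular $S_n/n\to0$, and by (6) the conditional law of $\xi_{n+1}$ converges almost surely to $\pi$.

Now $S_n=\sum_jB_n(g_j)$, and $B(g_j)$ has exponent $\theta_j$. The $g_j$ are uncorrelated under $\pi$: the functions $g_1,g_2$ are centred with disjoint supports, and $g_3$ is constant on each of $K$ and $D$. The conditional covariance of the joint noise therefore converges to the block-diagonal matrix with blocks $\Sigma_j$.

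If $\theta\le1/2$, replace each $B_n(g_j)/a_n(\theta_j)$ by its weighted noise sum from (4). Lemma 3, applied to the joint noise, gives the stated Gaussian limits. Orthogonality gives the mean squares.

If $\theta>1/2$, the sum of the $B(g_j)$ with $\theta_j=\theta$ has exponent $\theta$ and a nonzero limiting conditional covariance. By Proposition 4, this sum divided by $n^\theta$ converges almost surely and in $L^2$ to a nonconstant limit. By the same proposition, the other summands are $o(n^\theta)$ in both senses. ∎

For the brick-wall lattice, $V=\{\pm e_1,e_2\}$ and $g_2\equiv0$. The horizontal exponent is $(3p-1)/2$, and the vertical exponent is $(p-q)/2<1/2$. The transition therefore occurs at $p=2/3$ for every $q$. On the hexagonal lattice, by Theorem 1, it occurs at $p-q=2/3$.
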